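\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Bes}[1]{B^{#1}_{\infty,1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Singular SQG equations by a single contraction]{Supercritical/critical singular SQG equations by a single contraction: existence, non-uniqueness, non-Gaussianity, stationary solutions}
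\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the results of Hofmanov\'a, Zhu and Zhu on the equation
$$
\partial_t\theta+u\cdot\nabla\theta=-\nu(-\Delta)^{\gamma/2}\theta+\zeta,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
$$
on $\T^2$, in their full range $\nu\geq0$, $\gamma\in[0,3/2)$, $\zeta\in B^{-2+\kappa}_{\infty,\infty}$, $\kappa>0$. There are infinitely many weak solutions with a given initial value, or with given initial and terminal values. They come down from infinity and, for a random force, they are non-Gaussian. The convex integration iteration is replaced by one application of Banach's fixed point theorem to a quadratic map on a H\"older space, and the nonlinearity is estimated through pointwise bounds on its symbol. The same fixed point yields steady states and time periodic stationary solutions, which are ergodic for each realization of the force.
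\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the forced surface quasi-geostrophic (SQG) equation
\begin{equation}\label{eq:sqg}
\begin{aligned}
\partial_t\theta+u\cdot\nabla\theta&=-\nu\Lambda^\gamma\theta+\zeta,\\
u&=\nabla^\perp\Lambda^{-1}\theta=\mathcal R^\perp\theta,
\end{aligned}
\end{equation}
on $\T^2=\R^2/(2\pi\Z)^2$, where $\Lambda=(-\Delta)^{1/2}$. We fix once and for all
$$
\nu\geq0,\qquad \gamma\in[0,3/2),\qquad \kappa>0,\qquad \eta>1/2 .
$$
The force $\zeta\in C^{-2+\kappa}$ does not depend on time, and initial and terminal values belong to $C^\eta$. They may all be random. Like $\theta$, they are real and have zero spatial mean. The guiding example is $\zeta=\Lambda^\alpha\xi$, where $\xi$ is a spatial white noise and $\alpha<1$.

Hofmanov\'a, Zhu and Zhu \cite{HZZ22} proved that \eqref{eq:sqg} has infinitely many weak solutions for all such data. Our purpose is to give a simpler proof.

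\subsection{Supercritical/critical singular SPDEs}

For $\zeta=\Lambda^\alpha\xi$ and $\nu>0$, scaling shows that \eqref{eq:sqg} is subcritical exactly when $2\gamma>2+\alpha$. Regularity structures \cite{Hai14} and paracontrolled distributions \cite{GIP15} are designed for that regime. They set up a fixed point problem near the solution of the linear equation. If $2\gamma\leq2+\alpha$, the nonlinearity is not small at small scales and such an expansion is not available. We shall see that a fixed point argument does work in all regimes, provided it is centered at a lacunary series of plane waves.

\subsection{Convex integration and its replacement}

Convex integration, developed for the Euler equations by De~Lellis and Sz\'ekelyhidi (see \cite{DS13}), was brought to the SQG equation by Buckmaster, Shkoller and Vicol \cite{BSV19}. Other schemes were found by Isett and Ma \cite{IM21} and by Cheng, Kwon and Li \cite{CKL21}. The last one underlies \cite{HZZ22} and its extensions to time dependent noise \cite{HLZZ23,BLW24}, which are the works closest to ours. Each step of these proofs mollifies the equation in time and adds waves whose amplitudes are truncated square roots of the current error. Several bounds are then propagated by induction, with the help of the multiplier estimates in $L^\infty$ from \cite{CKL21}. In \cite{HZZ22} the iteration is set up three times: for initial values, for terminal values and for steady states.

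We keep the basic mechanism of these works. A pair of fast waves with slowly varying amplitudes $a=(a^1,a^2)$ contributes, to leading order, $D(a^2)$ to the nonlinearity. Here the square is taken componentwise, and $D$ is a second order operator with a right inverse. The rest of the proof consists of three observations.

First, no square root is needed. We split an unknown H\"older function $h$ into frequency blocks $h_j$ and use amplitudes which are \emph{affine} in $h$:
$$
\Big(r_j+\frac{h_j}{2r_j}\Big)^2=r_j^2+h_j+\frac{h_j^2}{4r_j^2}.
$$
The constants $r_j^2$ are annihilated by $D$, and the terms $h_j$ add up to $h$. If $r_j$ decays slowly enough, the last terms add up to a function as regular as $h$. So all the waves can be written down at once, and \eqref{eq:sqg} becomes a quadratic equation for $h$ with no loss of derivatives.

Second, the amplitudes are trigonometric polynomials and the frequencies of the waves are far apart. We can therefore afford to estimate the remainders by summing absolute values of Fourier coefficients.

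Third, to prescribe the solution at a given time we do not switch the waves off. As that time approaches, we pass each amplitude on to faster and faster waves. The sum of the squared amplitudes is unchanged, so no initial layer has to be estimated. The lowest Fourier modes of the solution can also be prescribed, which makes non-uniqueness and non-Gaussianity immediate.

\subsection{Main results}

The quadratic map $\theta\mapsto u\cdot\nabla\theta$ has a unique continuous extension $N(\theta,\theta)$ from $\dot H^{-1/2}$ to distributions, see Section~\ref{s:N}. It is usually written as $\langle N(\theta,\theta),\psi\rangle=\frac12\langle\Lambda^{-1/2}\theta,\Lambda^{1/2}[\mathcal R^\perp\cdot,\nabla\psi]\theta\rangle$. Thus the following is the notion of solution used in \cite{HZZ22}.

\begin{definition}\label{d:weak}
A weak solution to \eqref{eq:sqg} on an interval $I$ is a function $\theta\in L^2_{\rm loc}(I;\dot H^{-1/2})\cap C(I;\Bes{-1})$ such that
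$$
\langle\theta(t_2)-\theta(t_1),\psi\rangle=\int_{t_1}^{t_2}\langle\zeta-\nu\Lambda^\gamma\theta-N(\theta,\theta),\psi\rangle\dif t
$$
for all $t_1,t_2\in I$ and $\psi\in C^\infty(\T^2)$. If the data are random, $\theta$ is also required to be measurable on their probability space.
\end{definition}

Our first result is \cite[Theorem 1.2]{HZZ22}. The quantitative statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:ivp}, and Remark~\ref{r:compare} compares them with those of \cite{HZZ22}.

\begin{theorem}\label{thm:1}
Equation \eqref{eq:sqg} has a continuum of
\begin{enumerate}
\item weak solutions on $[0,\infty)$ starting from any given $\theta_0\in C^\eta$,
\item weak solutions on $[0,T]$ joining any given $\theta_0,\theta_T\in C^\eta$, for any $T>0$.
\end{enumerate}
Unless $\zeta$ is a.s.\ constant, they are non-Gaussian at every time at which no value is prescribed. The solutions in (1) come down from infinity: after any time fixed in advance, they do not depend on $\theta_0$ and obey an arbitrarily small deterministic bound, whatever the size of $\theta_0$ and $\zeta$.
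\end{theorem}

The second result corresponds to \cite[Theorem 1.3]{HZZ22} and is proved in Section~\ref{s:stat}. Stationarity and ergodicity refer to time shifts of trajectories.

\begin{theorem}\label{thm:2}
Equation \eqref{eq:sqg} has a continuum of
\begin{enumerate}
\item time dependent non-Gaussian stationary solutions, for any law of $\zeta$,
\item time dependent non-Gaussian ergodic stationary solutions, for any realization of $\zeta$,
\item steady states, which are non-Gaussian unless $\zeta$ is a.s.\ constant.
\end{enumerate}
The steady states also solve the associated elliptic and wave equations.
\end{theorem}

Fixing the realization in (2) is not explicit in \cite{HZZ22}, but it cannot be avoided. The force of an ergodic solution is always deterministic, see Remark~\ref{r:erg}.

\subsection{Further relevant literature}

Several ingredients are borrowed. Lemma~\ref{l:wave} and the inversion of $D$ are versions of the leading order computation and the algebraic lemma of \cite{CKL21}. Errors in second order divergence form, the directions $(2,1)$ and $(1,2)$, quadratic partitions of unity in time, and the weak approximation of a given field by solutions all appear in \cite{IM21}. Replacing an iteration of Nash type by a contraction is in the spirit of G\"unther's proof of the smooth isometric embedding theorem \cite{Gun89}. Linearizing at an auxiliary flow in order to gain surjectivity is the idea of Coron's return method \cite{Cor96}. Lacunary Fourier series give singular steady Navier--Stokes flows in \cite{LR24}, and errors are measured in weighted Wiener norms in \cite{GMPR26}. No result of these papers is used below. For other kinds of flexibility of the SQG equation, see \cite{Yam22,BHP23,BJN26}.

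\section{Notations}

\subsection{Function spaces}

We write $\N_0=\N\cup\{0\}$, $p^\perp=(-p_2,p_1)$ and $f=\sum_{k\in\Z^2}\hat f(k)e^{\ii k\cdot x}$. As in \cite{HZZ22}, the Besov spaces $B^\sigma_{p,q}$ on $\T^2$ are completions of the smooth functions, and $C^\sigma=B^\sigma_{\infty,\infty}$. Taking completions is no restriction on the data, since $\kappa$ and $\eta$ can be decreased. The space $\dot H^\sigma$ consists of the mean zero $f$ with $\|f\|_{\dot H^\sigma}^2=\sum_{k\neq0}|k|^{2\sigma}|\hat f(k)|^2<\infty$. For a Banach space $E$, we let $C^j_b(I;E)$ be the space of functions whose derivatives up to order $j$ are continuous and bounded, and $C^j_bE=C^j_b(\R;E)$.

The weighted Wiener space $\cA^\sigma$ is defined by the norm
$$
\|f\|_{\cA^\sigma}=\sum_{k\in\Z^2}\max(1,|k|)^\sigma|\hat f(k)|.
$$
For mean zero $f$, the definitions give $\|f\|_{\dot H^\sigma}\lesssim\|f\|_{\Bes\sigma}\lesssim\|f\|_{\cA^\sigma}$. By the Cauchy--Schwarz inequality and Parseval's identity,
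\begin{equation}\label{eq:wiener}
\|f\|_{\cA^0}\lesssim\mu\|f\|_{L^\infty}\qquad\text{if $\hat f$ is supported in $\{|k|\leq\mu\}$, $\mu\geq1$.}
\end{equation}
Applying this to dyadic blocks shows that $C^\eta\subset\cA^\sigma$ for $\sigma<\eta-1$.

Besides Bernstein's inequality, we use two textbook facts \cite[Chapter 2]{BCD11}. For $0<\sigma<1$, the norm of $C^\sigma$ is equivalent to the H\"older norm. A Fourier multiplier which is smooth away from the origin and homogeneous of degree $-2$ is bounded from the mean zero part of $C^{\sigma-2}$ to $C^\sigma$.

\subsection{The nonlinearity}\label{s:N}

For smooth $\theta$, the $k$th Fourier coefficient of $u\cdot\nabla\theta$ is $-\sum_{p+q=k}|p|^{-1}(p^\perp\cdot q)\hat\theta(p)\hat\theta(q)$. Symmetrizing in $p$ and $q$ gives $u\cdot\nabla\theta=N(\theta,\theta)$, where
$$
\widehat{N(f,g)}(k)=\sum_{p+q=k,\ p,q\neq0}\Gamma(p,q)\hat f(p)\hat g(q)
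$$
and, with $k=p+q$,
\begin{equation}\label{eq:symbol}
\Gamma(p,q)=\frac{(p^\perp\cdot q)(|p|-|q|)}{2|p||q|}=\frac{(p^\perp\cdot k)\,((p-q)\cdot k)}{2|p||q|(|p|+|q|)}.
\end{equation}
Since $|p^\perp\cdot q|=|p^\perp\cdot k|=|q^\perp\cdot k|$ and $\big||p|-|q|\big|\leq|k|$, the first expression yields
\begin{equation}\label{eq:symbolbd}
|\Gamma(p,q)|\leq\frac{\big||p|-|q|\big|}{2},\qquad |\Gamma(p,q)|\leq\frac{|k|^2}{2\max(|p|,|q|)}.
\end{equation}
In particular, $|\widehat{N(f,g)}(k)|\leq|k|^2\|f\|_{\dot H^{-1/2}}\|g\|_{\dot H^{-1/2}}$ by the Cauchy--Schwarz inequality. Hence $N$ is a continuous symmetric bilinear map from $\dot H^{-1/2}\times\dot H^{-1/2}$ to mean zero distributions.

\subsection{Probabilistic elements}\label{s:prob}

The data are random variables on a probability space $(\Omega,\mathcal F,\mathbf P)$. No independence or integrability is assumed. In the example $\zeta=\Lambda^\alpha\xi$, it is classical that $\|\zeta\|_{C^{-2+\kappa}}$ has moments of all orders for $\kappa<1-\alpha$. We denote laws by $\cL[\cdot]$. Dirac masses count as Gaussian, so a non-Gaussian variable is never constant.

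Fix a sign $Y\in\{-1,1\}$ which is a Borel function of $\zeta$ and which takes both values with positive probability unless $\zeta$ is a.s.\ constant.

\begin{lemma}\label{l:sign}
For every real random variable $Z$ there is a sign $Y_Z$, which is a Borel function of $(Z,\zeta)$, with the following property. Unless $\zeta$ is a.s.\ constant, $aZ+cY_Z$ is non-Gaussian for all $a\geq0$ and $c>0$.
\end{lemma}

\begin{proof}
If $Z$ equals a constant $z$ a.s., take $Y_Z=Y$. Otherwise choose $z$ with $0<\mathbf P(Z>z)<1$, and let $Y_Z=1$ exactly on $\{Z>z\}$. In both cases the law of $aZ+cY_Z$ gives no mass to $(az-c,az+c)$ and positive mass to either side of this interval.
\end{proof}

\section{Solutions to the initial value problem}

Let $s$ be any number such that
\begin{equation}\label{eq:s}
0<s\leq\min(1/4,\kappa),\qquad 2s<\eta-1/2,\qquad 2s\leq3/2-\gamma.
\end{equation}
All our results follow from one deterministic statement, proved in Section~\ref{s:prop}. It corrects an arbitrary path $v$ to a solution, without changing it at the zeros of a given function $\rho$.

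\begin{proposition}\label{p:main}
Let $\rho\in C^2_b(\R;[0,1])$ have at most finitely many zeros. There are $\beta\in(0,1)$ and $K_0\geq2$ with the following property. For every integer $K\geq K_0$ and all $v,\zeta$ of zero spatial mean with
\begin{equation}\label{eq:data}
\|v\|_{C^2_bC^\eta}+\|\zeta\|_{C^{-2+\kappa}}\leq K,
\end{equation}
there is a weak solution $\theta=v+w$ to \eqref{eq:sqg} on $\R$ such that:
\begin{enumerate}
\item $w=\partial_tw=0$ at the zeros of $\rho$, and $\hat w(t,k)=0$ for all $t\in\R$ and $|k|\leq K$;
\item with constants independent of $K$, $v$ and $\zeta$,
\begin{gather}
\|w\|_{C^2_b\cA^{-1/2-s}}\lesssim K^{-2},\label{eq:small}\\
\sup_{t\in\R}\|w(t)\|_{\Bes{-1/2}}+\|w\|_{C_b(\{\rho=1\};\Bes{-1/2+\beta})}\lesssim K^3;\label{eq:reg}
\end{gather}
\item for fixed $K$, the map $(v,\zeta)\mapsto w$ is continuous for the norms in \eqref{eq:data} and \eqref{eq:small}, and it commutes with time shifts if $\rho\equiv1$.
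\end{enumerate}
\end{proposition}

The main result of this section is deduced from it in Section~\ref{s:thm}.

\begin{theorem}\label{thm:main}
Let $T,\eps,\delta>0$, and let $\theta_0,\theta_T\in C^\eta$ and $\zeta\in C^{-2+\kappa}$ be random variables. There are $\beta>0$ and a continuum of $\mathcal F$-measurable weak solutions $\theta$ to \eqref{eq:sqg} on $[0,\infty)$ with $\theta(0)=\theta_0$, $\theta(T)=\theta_T$ and the following properties.
\begin{enumerate}
\item With $M=1+\|\theta_0\|_{C^\eta}+\|\theta_T\|_{C^\eta}+\|\zeta\|_{C^{-2+\kappa}}$ and a constant independent of the data,
\begin{equation}\label{eq:M}
\|\theta\|_{L^\infty(0,\infty;\Bes{-1/2})}+\|\theta\|_{C^1_b([0,\infty);\Bes{-1/2-\delta})}+\|\theta\|_{C_b([2T,\infty);\Bes{-1/2+\beta})}\lesssim M^3.
\end{equation}
\item For $t\in[0,T]$, we have $\|\theta(t)\|_{\Bes{-1/2-\delta}}\leq\max\big(\|\theta_0\|_{\Bes{-1/2-\delta}},\|\theta_T\|_{\Bes{-1/2-\delta}}\big)+\eps$.
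\item For $t\geq T$, $\theta(t)$ is a function of $(\theta_T,\zeta)$ alone, and $\|\theta(t)\|_{\Bes{-1/2-\delta}}\leq\|\theta_T\|_{\Bes{-1/2-\delta}}+\eps$.
\item Unless $\zeta$ is a.s.\ constant, $\theta(t)$ is non-Gaussian for every $t\notin\{0,T\}$.
\end{enumerate}
Any two of these solutions differ at time $T/2$, both almost surely and in law.
\end{theorem}

\subsection{Proof of Proposition~\ref{p:main}}\label{s:prop}

Implicit constants may depend on $\nu,\gamma,\kappa,\eta,s$ and $\rho$, but not on $K$, the data or any summation index. Products and squares of $\R^2$-valued functions are taken componentwise.

\subsubsection{Choice of parameters}

Fix an integer $b\geq7/s$. For an integer $K\geq2$, let
$$
\lambda_m=K^{(b^m)}\quad(m\geq0),\qquad r_0=1,\qquad r_j=\lambda_{2j-2}^{-s/3}\quad(j\geq1).
$$
Then $\lambda_{m+1}^s\geq\lambda_m^7$ and $\lambda_{m+1}\geq4\lambda_m$. In particular, for fixed $\sigma>0$ we have $\sum_m\lambda_m^{-\sigma}\lesssim K^{-\sigma}$ and $\sum_jr_j^\sigma\lesssim1$.

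\subsubsection{Two bilinear estimates}

Let $l_1=(2,1)$ and $l_2=(1,2)$. For $\lambda\in\N$ and $a=(a^{(1)},a^{(2)}):\T^2\to\R^2$, define
$$
W_\lambda a=2\lambda^{1/2}\sum_{i=1}^2a^{(i)}\cos(\lambda l_i\cdot x),\qquad
\widehat{Da}(k)=\sum_{i=1}^2d_i(k)\widehat{a^{(i)}}(k),\qquad d_i(k)=\frac{(l_i^\perp\cdot k)(l_i\cdot k)}{|l_i|^3}.
$$
The operator $D$ annihilates constants. No two of the vectors $l_1,l_1^\perp,l_2,l_2^\perp$ are parallel, so $d_1$ and $d_2$ have no common zero $k\neq0$. Let $D^{-1}$ be the multiplier with symbol $(d_1,d_2)/(d_1^2+d_2^2)$. This symbol is real, even, smooth away from the origin and homogeneous of degree $-2$. We have $DD^{-1}f=f$ for every mean zero $f$.

\begin{lemma}\label{l:wave}
For mean zero $f$ and $g$,
\begin{equation}\label{eq:bil}
\|N(f,g)\|_{\cA^{s-2}}\leq\|f\|_{\cA^{-1/2+2s}}\|g\|_{\cA^{-1/2-s}}.
\end{equation}
If $a,\tilde a:\T^2\to\R^2$ have frequencies in $\{|k|\leq\mu\}$ and $\lambda\geq4\mu$, then $W_\lambda a$ has frequencies in $\{\lambda\leq|k|\leq3\lambda\}$ and
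\begin{equation}\label{eq:wave}
\|N(W_\lambda a,W_\lambda\tilde a)-D(a\tilde a)\|_{\cA^{s-2}}\lesssim\mu\lambda^{s-1}\|a\|_{\cA^0}\|\tilde a\|_{\cA^0}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:symbolbd} and $s\leq1/4$, for $k=p+q\neq0$ we have
$$
|k|^{s-2}|\Gamma(p,q)|\leq\max(|p|,|q|)^{s-1}\leq|p|^{-1/2+2s}|q|^{-1/2-s}.
$$
This gives \eqref{eq:bil}. The claim on the frequencies of $W_\lambda a$ follows from $|l_i|=\sqrt5$.

Expanding the cosines, we write $N(W_\lambda a,W_\lambda\tilde a)$ as the sum of the terms
$$
\lambda\Gamma(p,q)\,\widehat{a^{(i)}}(p')\,\widehat{\tilde a^{(i')}}(q')\,e^{\ii k\cdot x},\qquad p=\lambda l+p',\quad q=\lambda l'+q',\quad k=p+q,
$$
over $i,i'\in\{1,2\}$, $l=\pm l_i$, $l'=\pm l_{i'}$ and $|p'|,|q'|\leq\mu$. There are two cases.

If $l'\neq-l$, then $|k|\geq\lambda/2$. Moreover $\big||p|-|q|\big|\leq2\mu$, because $|l|=|l'|$. By \eqref{eq:symbolbd},
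$$
|\lambda\Gamma(p,q)|\leq\lambda\mu\leq4|k|^2\mu/\lambda.
$$

If $l'=-l$, then $i'=i$ and $k=p'+q'$. The vectors $\bar p=p/\lambda$ and $\bar q=q/\lambda$ lie within distance $\mu/\lambda\leq1/4$ of $l$ and $-l$, respectively. By \eqref{eq:symbol} and the mean value theorem in $(\bar p,\bar q)$, with $k$ held fixed,
$$
\lambda\Gamma(p,q)=\frac{(\bar p^\perp\cdot k)\,((\bar p-\bar q)\cdot k)}{2|\bar p||\bar q|(|\bar p|+|\bar q|)}=\frac12d_i(k)+O(|k|^2\mu/\lambda).
$$

The terms containing $\frac12d_i(k)$ occur once for each sign of $l$, and they add up to $D(a\tilde a)$. We multiply the remaining terms by $|k|^{s-2}$, use $|k|\leq6\lambda$ and sum their absolute values. This gives \eqref{eq:wave}.
\end{proof}

Both estimates are bilinear. By the Leibniz rule they therefore remain true, up to a constant, with each $\cA^\sigma$ replaced by $C^1_b\cA^\sigma$.

\subsubsection{The amplitudes}

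Let $X$ be the Banach space of bounded functions $h:\R\times\T^2\to\R^2$ which are uniformly $s$-H\"older continuous in $(t,x)$, with the usual norm. Since $s\leq\kappa$, and since $C^1_b\cA^s$ embeds into $X$, we have
\begin{equation}\label{eq:Dinv}
\|D^{-1}\zeta\|_X\lesssim\|\zeta\|_{C^{-2+\kappa}},\qquad\|D^{-1}f\|_X\lesssim\|f\|_{C^1_b\cA^{s-2}}.
\end{equation}
\emph{Until Section~\ref{s:fix}, $h$ is an arbitrary element of $X$ with $\|h\|_X\leq2$.}

Fix a real Schwartz function $\phi$ on $\R^3$ with integral one, whose Fourier transform is supported in the unit ball. Let $P_\mu$ be the convolution in $(t,x)$ with $\mu^3\phi(\mu\,\cdot)$. Then $\|P_\mu h\|_X\lesssim1$ and $\|h-P_\mu h\|_{L^\infty}\lesssim\mu^{-s}$. Hence the blocks
$$
h_0=P_{\lambda_0}h,\qquad h_j=(P_{\lambda_{2j}}-P_{\lambda_{2j-2}})h\quad(j\geq1)
$$
satisfy $\|h_j\|_X\lesssim1$, $\|h_j\|_{L^\infty}\lesssim r_j^3$ and $\sum_jh_j=h$. Define
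$$
a_j=K^2r_j\,(1,1)+\frac{K}{2r_j}h_j,\qquad Q=\sum_{j\geq0}\frac{h_j^2}{4r_j^2}.
$$
Then $\|a_j\|_{L^\infty}\lesssim K^2r_j$ and, with uniform convergence,
\begin{equation}\label{eq:squares}
\sum_{j\geq0}a_j^2=\text{constant}+K^3h+K^2Q.
\end{equation}
Since $\|h_j^2\|_X\lesssim\|h_j\|_{L^\infty}\|h_j\|_X\lesssim r_j^3$, we also have
\begin{equation}\label{eq:Q}
\|Q\|_X\lesssim\sum_{j\geq0}r_j\lesssim1.
\end{equation}

\subsubsection{Construction of $w$}

Choose $0\leq\varphi\in C_c^\infty((1/2,2))$ with $\sum_{n\in\Z}\varphi(2^n\tau)^2=1$ for $\tau>0$. Put $\chi_n(t)=\varphi(2^n\rho(t))$ for $n\in\N_0$. These functions have the following properties:
\begin{itemize}
\item $\|\chi_n\|_{C^2_b}\lesssim4^n$, and $\chi_n$ vanishes near every zero of $\rho$;
\item $\chi_n$ and $\chi_{n'}$ have disjoint supports if $|n-n'|\geq2$;
\item $\sum_{n\geq0}\chi_n^2=1$ on $\{\rho>0\}$, and only $\chi_0$ is non-zero on $\{\rho=1\}$.
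\end{itemize}
We define
\begin{equation}\label{eq:w}
A_m=\sum_{j,n\geq0:\ 2j+n=m}\chi_na_j,\qquad w_m=W_{\lambda_{m+1}}A_m,\qquad w=\sum_{m\geq0}w_m.
\end{equation}
Note that $w$ is an affine function of $h$. The indices $n$ occurring in $A_m$ all have the same parity, so the summands of $A_m$ have disjoint supports in time. Consequently,
\begin{equation}\label{eq:hop}
\sum_{m\geq0}A_m^2=\sum_{j,n\geq0}\chi_n^2a_j^2=\sum_{j\geq0}a_j^2\qquad\text{on }\{\rho>0\}.
\end{equation}

\subsubsection{Estimates for $w$}

The space-time frequencies of $a_j$ have size at most $\lambda_{2j}$. For $2j+n=m$, Bernstein's inequality thus gives $\|\chi_na_j\|_{C^2_bL^\infty}\lesssim4^nK^2\lambda_{2j}^2\leq\lambda_m^4$. The spatial frequencies of $A_m$ have size at most $\lambda_m$, and those of $w_m$ lie in $\{\lambda_{m+1}\leq|k|\leq3\lambda_{m+1}\}$. By \eqref{eq:wiener} we obtain $\|A_m\|_{C^2_b\cA^0}\lesssim\lambda_m^5$, and therefore
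\begin{equation}\label{eq:wm}
\|w_m\|_{C^2_b\cA^{-1/2-s}}\lesssim\lambda_m^5\lambda_{m+1}^{-s}\leq\lambda_m^{-2},\qquad
\|w_m\|_{C^2_b\cA^{-1/2+2s}}\lesssim\lambda_m^5\lambda_{m+1}^{2s}\leq\lambda_{m+1}.
\end{equation}
So the series for $w$ converges in $C^2_b\cA^{-1/2-s}$, and \eqref{eq:small} holds. Property (1) holds for each $w_m$, hence for $w$.

Each $w_m$ meets a bounded number of dyadic blocks. For fixed $\sigma$ this gives $\|w_m(t)\|_{\Bes{-1/2+\sigma}}\lesssim\lambda_{m+1}^\sigma\|A_m(t)\|_{L^\infty}$. Taking $\sigma=0$, we find for every $t$
\begin{equation}\label{eq:abs}
\sum_m\|w_m(t)\|_{\Bes{-1/2}}\lesssim\sum_n\chi_n(t)\sum_jK^2r_j\lesssim K^2.
\end{equation}
On $\{\rho=1\}$ we have $A_{2j}=a_j$ and $A_{2j+1}=0$. Let $\beta=s/(6b^3)$, so that $\lambda_1^\beta\leq K$ and $\lambda_{2j+1}^\beta=r_j^{-1/2}$ for $j\geq1$. Then
$$
\sum_m\|w_m\|_{C_b(\{\rho=1\};\Bes{-1/2+\beta})}\lesssim\sum_jK^2r_j\lambda_{2j+1}^\beta\lesssim K^3.
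$$
This proves \eqref{eq:reg}.

\subsubsection{Estimate for the error}

Put $\theta=v+w$ and $\theta_{<m}=v+\sum_{i<m}w_i$. Then
$$
N(\theta_{<m+1},\theta_{<m+1})-N(\theta_{<m},\theta_{<m})=D(A_m^2)+E_m,
$$
where
$$
E_m=2N(\theta_{<m},w_m)+\big(N(w_m,w_m)-D(A_m^2)\big).
$$
Since $2s<\eta-1/2$, we have $\|v\|_{C^2_b\cA^{-1/2+2s}}\lesssim K$. Together with \eqref{eq:wm} this gives $\|\theta_{<m}\|_{C^2_b\cA^{-1/2+2s}}\lesssim\lambda_m$. We apply Lemma~\ref{l:wave} and use $\lambda_{m+1}^{s-1}\leq\lambda_{m+1}^{-3s}\leq\lambda_m^{-21}$ to obtain
\begin{equation}\label{eq:Em}
\|E_m\|_{C^1_b\cA^{s-2}}\lesssim\lambda_m\cdot\lambda_m^{-2}+\lambda_m\lambda_{m+1}^{s-1}\cdot\lambda_m^{10}\lesssim\lambda_m^{-1}.
\end{equation}
The total error is the mean zero function
$$
E=(\partial_t+\nu\Lambda^\gamma)\theta+N(v,v)+\sum_{m\geq0}E_m.
$$
Since $s-2+\gamma\leq-1/2-s$, its first term is bounded in $C^1_b\cA^{s-2}$ by a multiple of $\|\theta\|_{C^2_b\cA^{-1/2-s}}\lesssim K$. Using \eqref{eq:bil} for the second term and \eqref{eq:Em} for the third, we conclude that
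\begin{equation}\label{eq:E}
\|E\|_{C^1_b\cA^{s-2}}\lesssim K^2.
\end{equation}

By \eqref{eq:abs}, $\theta_{<m}(t)\to\theta(t)$ in $\dot H^{-1/2}$ for every $t$. As $N$ is continuous on this space, we may sum the telescoping identity over $m$. In view of \eqref{eq:hop} and \eqref{eq:squares}, the result is
\begin{equation}\label{eq:key}
\partial_t\theta+\nu\Lambda^\gamma\theta+N(\theta,\theta)=D(K^3h+K^2Q)+E\qquad\text{at every $t$ with $\rho(t)>0$}.
\end{equation}

\subsubsection{The fixed point}\label{s:fix}

We now display the dependence on $h$ and define
$$
\Phi(h)=K^{-3}D^{-1}\big(\zeta-E(h)\big)-K^{-1}Q(h).
$$
By \eqref{eq:Dinv}, \eqref{eq:Q} and \eqref{eq:E}, we have $\|\Phi(h)\|_X\lesssim K^{-1}$. Choose $K_0$ so that, for $K\geq K_0$,
$$
\|\Phi(h)\|_X\leq1/2\qquad\text{whenever }\|h\|_X\leq2.
$$
This bound already implies that $\Phi$ is a contraction of the closed unit ball. Indeed, $h_j$, $A_m$ and $w_m$ are affine in $h$, so $\Phi$ is a polynomial of degree at most two along every segment. Let $h\neq h'$ lie in the unit ball, and put $\bar h=(h+h')/2$ and $e=(h-h')/\|h-h'\|_X$. The odd part of $[-1,1]\ni\tau\mapsto\Phi(\bar h+\tau e)$ is linear. Therefore
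$$
\|\Phi(h)-\Phi(h')\|_X=\frac{\|h-h'\|_X}2\,\|\Phi(\bar h+e)-\Phi(\bar h-e)\|_X\leq\frac12\|h-h'\|_X.
$$

Let $h$ be the unique fixed point of $\Phi$ in the unit ball. For this $h$, the right hand side of \eqref{eq:key} equals $\zeta$. The function $\theta$ belongs to $C^1_b\cA^{-3/4}$, is bounded in $\Bes{-1/2}$, and satisfies \eqref{eq:sqg} at all but finitely many times. Integrating in time shows that it is a weak solution on $\R$.

It remains to check (3). The path $v$ enters $E$ only through $(\partial_t+\nu\Lambda^\gamma)v+N(v,v)+2N(v,w)$. By \eqref{eq:bil} and \eqref{eq:Dinv}, $\Phi(h)$ is thus Lipschitz in $(v,\zeta)$, uniformly in $h$. So the fixed point is Lipschitz in $(v,\zeta)$. The same follows for $w$, because $h\mapsto w$ is affine and bounded by \eqref{eq:small}. If $\rho\equiv1$, then the $\chi_n$ are constant and every operation above commutes with time shifts. By uniqueness, so does the fixed point. \qed

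\subsection{Proof of Theorem~\ref{thm:main}}\label{s:thm}

\subsubsection{A measurable solution map}\label{s:map}

Choose $s\leq\delta$ satisfying \eqref{eq:s}, and let $\rho$ be as in Proposition~\ref{p:main}. By \eqref{eq:small}, there is $K_1\geq K_0$ such that
\begin{equation}\label{eq:eps}
\|w\|_{C^1_b\Bes{-1/2-\delta}}\leq\eps/2\qquad\text{whenever }K\geq K_1.
\end{equation}
Given $(v,\zeta)$, let $K$ be the smallest integer $K\geq K_1$ for which \eqref{eq:data} holds, and denote the resulting solution by $\Theta(v,\zeta)$. Then
\begin{equation}\label{eq:K}
K\lesssim1+\|v\|_{C^2_bC^\eta}+\|\zeta\|_{C^{-2+\kappa}}.
\end{equation}
The map $\Theta$ is Borel, since it is continuous on each of the countably many Borel sets where $K$ is constant. If $\rho\equiv1$ it commutes with time shifts, because these do not change $K$. We also fix $c_0\in(0,1]$ such that $c_0\|\cos x_i\|_{\Bes{-1/2-\delta}}\leq\eps/4$ for $i=1,2$.

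\subsubsection{Prescribed initial and terminal values}

Take a smooth $\rho:\R\to[0,1]$ which vanishes exactly at $0$ and $T$ and equals $1$ outside $(-T,2T)$. Take a smooth $g:\R\to[0,1]$ supported in $(-T/2,T/2)$ with $g(0)=1$. Let $Z_0$ be the coefficient of $\cos x_1$ in the real Fourier series of $\theta_0$, and let $Z_T$ be the coefficient of $\cos x_2$ in that of $\theta_T$. With the signs from Lemma~\ref{l:sign} and a parameter $c\in(0,c_0]$, put
$$
v^0(t)=g(t)\theta_0+c\rho(t)Y_{Z_0}\cos x_1,\qquad v^T(t)=g(t-T)\theta_T+c\rho(t)Y_{Z_T}\cos x_2,
$$
and define
$$
\theta=\begin{cases}\Theta(v^0+v^T,\zeta)&\text{on }[0,T],\\ \Theta(v^T,\zeta)&\text{on }[T,\infty).\end{cases}
$$
We have $g'(0)=\rho'(T)=0$, since these points are extrema. By Proposition~\ref{p:main}(1), $\theta(0)=\theta_0$, and at time $T$ both pieces have value $\theta_T$ and derivative zero. Hence $\theta$ is an $\mathcal F$-measurable weak solution in $C^1_b([0,\infty);\cA^{-1/2-s})$.

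The bound \eqref{eq:M} follows from \eqref{eq:reg}, \eqref{eq:eps} and \eqref{eq:K}. The bounds in (2) and (3) follow from \eqref{eq:eps} and the choice of $c_0$, as $g$ and $g(\cdot-T)$ have disjoint supports. Finally, the second piece is built from $(\theta_T,\zeta)$ only.

\subsubsection{Non-Gaussianity}

By Proposition~\ref{p:main}(1), the correction $w$ has no modes with $|k|=1$. For $t\in(0,T/2]$, the coefficient of $\cos x_1$ in $\theta(t)$ is therefore $g(t)Z_0+c\rho(t)Y_{Z_0}$. For $t\geq T/2$, the coefficient of $\cos x_2$ is $g(t-T)Z_T+c\rho(t)Y_{Z_T}$. Now (4) follows from Lemma~\ref{l:sign}.

\subsubsection{Continuum of solutions}

The coefficient of $\cos x_1$ in $\theta(T/2)$ has the deterministic absolute value $c\rho(T/2)$. Different $c\in(0,c_0]$ thus give solutions which differ almost surely and in law. \qed

\subsection{Coming down from infinity}

\begin{corollary}\label{cor:ivp}
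Let $T,\eps,\delta>0$, and let $\theta_0\in C^\eta$ and $\zeta\in C^{-2+\kappa}$ be random variables. There is a continuum of $\mathcal F$-measurable weak solutions on $[0,\infty)$ with $\theta(0)=\theta_0$ which satisfy \eqref{eq:M} with $M=1+\|\theta_0\|_{C^\eta}+\|\zeta\|_{C^{-2+\kappa}}$, as well as
$$
\|\theta\|_{C_b([0,\infty);\Bes{-1/2-\delta})}\leq\|\theta_0\|_{\Bes{-1/2-\delta}}+\eps,\qquad
\|\theta\|_{C_b([T,\infty);\Bes{-1/2-\delta})}\leq\eps.
$$
On $[T,\infty)$ they are functions of $\zeta$ alone. Unless $\zeta$ is a.s.\ constant, $\theta(t)$ is non-Gaussian for every $t>0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$ in place of $\eps$ and with $\theta_T=c_1Y\cos x_1$. Here $Y$ is the sign from Section~\ref{s:prob}, and $c_1\in(0,1]$ is so small that $\|\theta_T\|_{\Bes{-1/2-\delta}}\leq\eps/2$. This $\theta_T$ is itself non-Gaussian unless $\zeta$ is a.s.\ constant.
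\end{proof}

This completes the proof of Theorem~\ref{thm:1}.

\begin{remark}\label{r:compare}
The detailed statements behind \cite[Theorem 1.2]{HZZ22} concern $\zeta=\Lambda^\alpha\xi$. They are recovered as follows.
\begin{enumerate}
\item Our solutions are bounded in $\Bes{-1/2}$ and belong to $C^1_b([0,\infty);\cA^{-3/4})$. By interpolation, each of them lies in
$$
L^p_{\rm loc}(0,\infty;\Bes{-1/2})\cap C_b([0,\infty);\Bes{-1/2-\delta'})\cap C^1_b([0,\infty);\Bes{-3/2-\delta'})
$$
for all $p\in[1,\infty]$ and all $\delta'>0$.
\item Corollary~\ref{cor:ivp} contains \cite[Theorem 3.2 and Corollary 3.8]{HZZ22}. For the moment estimate stated there, choose $T=2$ and take expectations in \eqref{eq:M}. This gives
$$
\mathbf E\Big[\|\theta\|_{C_b([4,\infty);\Bes{-1/2+\beta})}+\|\theta\|_{C^1_b([0,\infty);\Bes{-3/2-\delta})}\Big]\lesssim1+\mathbf E\big[\|\theta_0\|_{C^\eta}^3\big].
$$
Non-Gaussianity at positive times needs no assumption on the law of $\theta_0$.
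\item For a path $v$ as in \cite[Theorem 3.4]{HZZ22}, use Theorem~\ref{thm:main} with $\theta_0=v(0)$ and $\theta_T=v(T)$. A probability space carrying a white noise also carries $C^\eta$-valued variables with any given laws. So the initial and terminal laws can be prescribed, as in \cite[Corollary 3.5]{HZZ22}.
\end{enumerate}
\end{remark}

\section{Stationary solutions}\label{s:stat}

In this section $\eps,\delta>0$ are arbitrary. We take $\Theta$ and $c_0$ from Section~\ref{s:map} with $\rho\equiv1$, so that $\Theta$ commutes with time shifts.

\subsection{Ergodic stationary solutions}

Let $\cT=C(\R;\Bes{-1/2})\times C^{-2+\kappa}$, with locally uniform convergence in the first factor, and let $S_t(\theta,\zeta)=(\theta(\cdot+t),\zeta)$.

\begin{definition}
A stationary solution is a $\cT$-valued random variable $(\theta,\zeta)$, on some probability space, which solves \eqref{eq:sqg} weakly on $\R$ and whose law is invariant under all $S_t$. It is ergodic if every shift invariant Borel subset of $\cT$ has probability $0$ or $1$.
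\end{definition}

\begin{remark}\label{r:erg}
Every event determined by $\zeta$ is shift invariant. Hence the force of an ergodic solution is a.s.\ constant, and in particular it cannot have the law of $\Lambda^\alpha\xi$. Considering the law of $\theta$ alone makes no difference, because $\theta$ determines $\zeta$ through the equation. The ergodicity assertion of \cite[Theorem 1.3]{HZZ22} must therefore be read for a fixed realization of the force. We prove it for every realization.
\end{remark}

\begin{theorem}\label{thm:stat}
Let $\theta_*\in C^\eta$ be deterministic with zero mean, and let $\zeta$ have any law on $C^{-2+\kappa}$. There is a continuum of stationary solutions $(\theta,\zeta)$ such that the laws of $\theta$ are non-Gaussian and pairwise different. Their trajectories are $2\pi$-periodic and not constant. They satisfy $\|\theta-\theta_*\|_{C_b\Bes{-1/2-\delta}}\leq\eps$ and
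$$
\|\theta\|_{C_b\Bes{-1/2+\beta}}+\|\theta\|_{C^1_b\Bes{-1/2-\delta}}\lesssim(1+\|\theta_*\|_{C^\eta}+\|\zeta\|_{C^{-2+\kappa}})^3.
$$
Conditionally on any value of $\zeta$, they keep all these properties and are ergodic.
\end{theorem}

\begin{proof}
For $c\in(0,c_0]$ let $v(t)=\theta_*+c\cos t\cos x_1$. Since $v$ is $2\pi$-periodic, so is $\Theta(v,\zeta)$. Let $U$ be uniform on $[0,2\pi]$ and independent of $\zeta$, and set $\theta=\Theta(v,\zeta)(\cdot+U)$. The bounds follow from \eqref{eq:reg}, \eqref{eq:eps} and \eqref{eq:K}.

For fixed $\zeta$, the law of $(\theta,\zeta)$ is the uniform measure on one periodic orbit of the shift. This measure is invariant. It is ergodic because an invariant set either contains the orbit or misses it. Averaging over $\zeta$ preserves invariance.

The coefficient of $\cos x_1$ in $\theta(t)-\theta_*$ is $c\cos(t+U)$. It is not constant in time, and its law is non-Gaussian and determines $c$.
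\end{proof}

No compactness was needed for this. For completeness, we note that the solutions of the initial value problem also generate stationary solutions, by the Krylov--Bogoliubov argument used in \cite[Theorem 4.2]{HZZ22}. Write
$$
J(\theta)=\sup_{t\in\R}\|\theta(t)\|_{\Bes{-1/2+\beta}}+\sup_{t\neq t'}\frac{\|\theta(t)-\theta(t')\|_{\Bes{-1/2-\delta}}}{|t-t'|}.
$$

\begin{corollary}
Let $\theta$ be a solution from Theorem~\ref{thm:main}, redefined to equal $\theta(2T)$ on $(-\infty,2T]$. Along some sequence $\tau\to\infty$, the measures $\frac1\tau\int_0^\tau\cL[S_t(\theta,\zeta)]\dif t$ converge weakly on $\cT$ to the law of a stationary solution $(\tilde\theta,\tilde\zeta)$, and $\mathbf E[J(\tilde\theta)]\lesssim\mathbf E[M^3]$.
\end{corollary}

\begin{proof}
The functional $J$ is shift invariant and lower semicontinuous. Its sublevel sets are compact in $C(\R;\Bes{-1/2})$, by interpolation and the Arzel\`a--Ascoli theorem. Since $J(\theta)\lesssim M^3$ by \eqref{eq:M}, the averages are tight, and every limit point obeys the stated bound. A shift by $t$ changes the average by at most $2|t|/\tau$ in total variation, so limit points are invariant. For each $n\in\N$, the pairs solving \eqref{eq:sqg} on $[-n,\infty)$ form a closed subset of $\cT$, by the continuity of $N$. Its measure under the average is at least $1-(n+2T)/\tau$. It therefore has full measure in the limit.
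\end{proof}

\subsection{Steady state solutions}

\begin{theorem}\label{thm:steady}
For every random variable $\zeta\in C^{-2+\kappa}$, there is a continuum of $\mathcal F$-measurable time independent weak solutions $\theta\in\Bes{-1/2+\beta}$ with $\|\theta\|_{\Bes{-1/2-\delta}}\leq\eps$. They are non-Gaussian unless $\zeta$ is a.s.\ constant.
\end{theorem}

\begin{proof}
For $c\in(0,c_0]$ let $\theta=\Theta(cY\cos x_1,\zeta)$. The path $cY\cos x_1$ is fixed by all time shifts, hence so is $\theta$. The coefficient of $\cos x_1$ in $\theta$ is $cY$, which gives non-uniqueness and non-Gaussianity. The regularity and the bound follow from \eqref{eq:reg} and \eqref{eq:eps}.
\end{proof}

These functions solve the elliptic equation $\nu\Lambda^\gamma\theta+u\cdot\nabla\theta=\zeta$. They consequently also solve the wave equation obtained from \eqref{eq:sqg} by replacing $\partial_t$ with $\partial_t^2$. Together with Theorem~\ref{thm:stat}, this proves Theorem~\ref{thm:2}.

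\begin{thebibliography}{GMPR26}

\bibitem[BCD11]{BCD11} H.~Bahouri, J.-Y.~Chemin, R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem[BHP23]{BHP23} A.~Bulut, M.~K.~Huynh, S.~Palasek, Non-uniqueness up to the Onsager threshold for the forced SQG equation, arXiv:2310.12947, 2023.

\bibitem[BJN26]{BJN26} E.~Bru\`e, R.~Jin, Q.-H.~Nguyen, Flexibility for the SQG equation with an $L^{4/3+}$ active scalar, arXiv:2608.16641, 2026.

\bibitem[BLW24]{BLW24} F.~Bechtold, T.~Lange, J.~Wichmann, On convex integration solutions to the surface quasi-geostrophic equation driven by generic additive noise, \emph{Electron. J. Probab.} 29 (2024), article no.~173.

\bibitem[BSV19]{BSV19} T.~Buckmaster, S.~Shkoller, V.~Vicol, Nonuniqueness of weak solutions to the SQG equation, \emph{Comm. Pure Appl. Math.} 72 (2019), 1809--1874.

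\bibitem[CKL21]{CKL21} X.~Cheng, H.~Kwon, D.~Li, Non-uniqueness of steady-state weak solutions to the surface quasi-geostrophic equations, \emph{Comm. Math. Phys.} 388 (2021), 1281--1295.

\bibitem[Cor96]{Cor96} J.-M.~Coron, On the controllability of 2-D incompressible perfect fluids, \emph{J. Math. Pures Appl.} 75 (1996), 155--188.

\bibitem[DS13]{DS13} C.~De~Lellis, L.~Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem[GIP15]{GIP15} M.~Gubinelli, P.~Imkeller, N.~Perkowski, Paracontrolled distributions and singular PDEs, \emph{Forum Math. Pi} 3 (2015), e6.

\bibitem[GMPR26]{GMPR26} N.~Gismondi, K.~Ma, M.~Pathak, A.~F.~Radu, Non-unique solutions to the periodic gKdV equation, arXiv:2606.06916, 2026.

\bibitem[G\"un89]{Gun89} M.~G\"unther, On the perturbation problem associated to isometric embeddings of Riemannian manifolds, \emph{Ann. Global Anal. Geom.} 7 (1989), 69--77.

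\bibitem[Hai14]{Hai14} M.~Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014), 269--504.

\bibitem[HLZZ23]{HLZZ23} M.~Hofmanov\'a, X.~Luo, R.~Zhu, X.~Zhu, Surface quasi-geostrophic equation perturbed by derivatives of space-time white noise, arXiv:2308.14358, 2023.

\bibitem[HZZ22]{HZZ22} M.~Hofmanov\'a, R.~Zhu, X.~Zhu, A class of supercritical/critical singular stochastic PDEs: existence, non-uniqueness, non-Gaussianity, non-unique ergodicity, arXiv:2205.13378, 2022.

\bibitem[IM21]{IM21} P.~Isett, A.~Ma, A direct approach to nonuniqueness and failure of compactness for the SQG equation, \emph{Nonlinearity} 34 (2021), 3122--3162.

\bibitem[LR24]{LR24} P.~G.~Lemari\'e-Rieusset, Highly singular (frequentially sparse) steady solutions for the 2D Navier--Stokes equations on the torus, arXiv:2402.07534, 2024.

\bibitem[Yam22]{Yam22} K.~Yamazaki, Non-uniqueness in law of the two-dimensional surface quasi-geostrophic equations forced by random noise, arXiv:2208.05673, 2022.

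\end{thebibliography}

\end{document}
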